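# An exact quintessence threshold for the phase transition of a nonlinear magnetic charged rotating AdS black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a nonlinear magnetic charged rotating AdS black hole in a quintessence field has a small–large phase transition at fixed angular momentum $j$. No expansion in $j$, the charge $Q$ or the quintessence parameter $\beta$ is made. For $-1<\omega\le-2/3$, we prove that a critical point of positive temperature exists if and only if $\beta$ lies below an explicit threshold $\beta_*(j,Q,\omega)$, at which four horizons merge. For $Q=0$ and $\omega=-2/3$, the condition is $\beta^2|j|<(\sqrt2-1)^3$. The threshold is infinite exactly when $Q=0$ and $\omega\le-(1+\sqrt3)/3$. For $\omega>-2/3$, the transition also disappears at $\beta_*$, but if $Q\neq0$ a new one appears in the magnetic core at large $\beta$.

**Keywords:** Rotating black hole; Critical phenomena; AdS black hole; Phase transition; Quintessence.

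---

Black holes with a nonlinear magnetic charge, such as the Hayward solution [1], replace the point mass by a core of finite size. They can be surrounded by Kiselev quintessence [2] and set into rotation [3]. In AdS space, with the cosmological constant acting as a pressure, charged and rotating black holes behave like a van der Waals fluid [4, 5]. The Kerr–AdS critical point is known exactly [6]. With quintessence, Ref. [7] obtained the critical point of the static Reissner–Nordström–AdS black hole. Ref. [8] showed for that solution that positivity of the temperature imposes an exact bound on the transition, an idea that we use below. The static Hayward case was studied in Ref. [9], and the rotating Hayward case without quintessence, at fixed rotation parameter, in Ref. [10]. The horizons of the Kerr–Newman–AdS solution with quintessence were analyzed in Ref. [11], and its approximate critical points in Ref. [12].

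The work closest to ours is that of Laassiri, Daassou and Benbrik [13], which combines rotation, nonlinear magnetic charge and quintessence. Their rotating critical point is displayed for $\omega=-2/3$ and rests on a temperature truncated at order $j^2$. They conclude that quintessence has no effect on whether the transition occurs. We remove the truncation and show that this conclusion has a sharp limit of validity. To our knowledge, no exact existence criterion was previously available for $j\ne0$, even when $Q=0$.

We use the metric of Ref. [13], with time normalized so that the surface gravity gives the temperature stated there:

$$
ds^2=-\frac{\Delta_r}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Sigma}{\Delta_r}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2, \tag{1}
$$

$$
\Delta_r=(r^2+a^2)(1+pr^2)-2Mh-\beta r^{k+2},\qquad h=\frac{r^4}{r^3+Q^3}. \tag{2}
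$$

Here $p=8\pi P/3$, $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1-pa^2\cos^2\theta$ and $\Xi=1-pa^2$. We have $\beta>0$ and

$$k=-1-3\omega\in(0,2).$$

From now on $r$ is a root of $\Delta_r$. The temperature, entropy and angular momentum are

$$
T=\frac{\Delta_r'}{4\pi(r^2+a^2)},\qquad S=\frac{\pi(r^2+a^2)}{\Xi},\qquad j=\frac{aM}{\Xi^2}. \tag{3}
$$

We fix $j\ge0$ and $Q\ge0$, not both zero. A *state* is a solution with $M>0$ and $\Xi>0$. The value $p=0$ is allowed only as a device in the proofs. The root condition makes $M$ an increasing function of $a$, so $(r,p)$ determines at most one state, which depends analytically on $(r,p,\beta)$. A state is called *outer* if

$$(k+2)r^3\ge(1-k)Q^3,$$

and a *core* state otherwise. **For $\omega\le-2/3$, and also for $Q=0$, every state is outer.**

To obtain the equation of state without approximation, we introduce

$$
y=pr^2,\quad z=\frac{a^2}{r^2},\quad v=yz<1,\quad c=1+v,\quad b=\beta r^k,\quad u=\frac{Q^3}{r^3+Q^3},
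$$

$$
\nu=1+3u,\qquad \sigma=k+2-\nu,\qquad \kappa=(\nu-1)(4-\nu).
$$

With $\delta=r\partial_r$ at fixed $a$, we have $\delta h=\nu h$ and $\delta\nu=-\kappa$. For a polynomial $f(e)$, write

$$\langle f\rangle=zf(0)+cf(2)+yf(4)-bf(k+2),$$

and define

$$
\begin{aligned}
L&=\langle1\rangle=(1+y)(1+z)-b,\\
X&=\langle e-\nu\rangle=-\nu z+(2-\nu)c+(4-\nu)y-\sigma b,\\
Y&=\langle e(e-\nu)\rangle+\kappa L .
\end{aligned}\tag{4}
$$

The exact equation of state is then

$$
M=\frac{rL}{2(1-u)},\qquad T=\frac{X}{4\pi r(1+z)},\qquad j=\frac{r^2\sqrt z\,L}{2(1-u)(1-v)^2}. \tag{5}
$$

It is convenient to set

$$\rho=\frac{1+3v}{1-v},\qquad K=\rho L+2(z+v),\qquad B=2(1+y)-\sigma b .$$

Direct differentiation gives $\delta\ln M=X/L$ and $\delta(r^2X)=r^2Y$. At fixed $r$, it gives $a\partial_a\ln j=K/L$ and $a\partial_a[X/(1+z)]=-2zB/(1+z)^2$. Along an isobar of fixed $j$, it follows that

$$
r\frac{da}{dr}=-\frac{aX}{K},\qquad r\frac{dM}{dr}=\frac{\rho MX}{K},\qquad \frac{d\ln S}{d\ln r}=\frac2{1+z}\Big[1-\frac{(z+v)X}{(1-v)K}\Big], \tag{6}
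$$

$$
4\pi r^2(1+z)\,T_r=Y-\Gamma X,\qquad \Gamma=3-\frac{2z}{1+z}\Big(1+\frac BK\Big). \tag{7}
$$

Subscripts $r$ denote derivatives along this isobar. The heat capacity is $TS_r/T_r$. For $p=Q=\beta=0$, Eq. (7) places its divergence at $z=2/\sqrt3-1$, that is, at the Kerr Davies point $a^2/M^2=2\sqrt3-3$.

Equation (6) has two useful consequences. First, an isobar continues to larger $r$ as long as $T>0$, because $a$ does not increase and $M$ increases. Second, if $T>0$ on the isobar from $r$ onward, then $r$ is the outermost root of $\Delta_r$, and hence the event horizon. Indeed, at the original value of $a$, any larger root would require a larger $M$.

The critical conditions $T_r=T_{rr}=0$ read, for arbitrary spin,

$$
Y=\Gamma X,\qquad \Big[2y\partial_y+kb\,\partial_b-\kappa\partial_\nu-2z\Big(1+\frac XK\Big)\partial_z\Big](Y-\Gamma X)=0. \tag{8}
$$

They are equivalent to $\partial_ST=\partial_S^2T=0$ wherever $S_r>0$, which we verify at the critical points found below.

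We first solve Eq. (8) at zero temperature. By Eq. (6), $da/dr$ is proportional to $T$. The conditions $T=T_r=T_{rr}=0$ are therefore the same at fixed $j$ as at fixed $a$, and they say that $r$ is a root of $\Delta_r$ of multiplicity at least four. We call such a state a *quadruple horizon*. Equivalently, $f(\delta)\Delta_r=0$ for every cubic $f$, or

$$
\langle f\rangle=L\Big[f(\nu)-\frac\kappa2f''(\nu)+\frac{\kappa(5-2\nu)}6f'''(\nu)\Big].
$$

Choosing $f$ to vanish at three of the points $0,2,4,k+2$ gives

$$
z=\frac{kc\,f_z}{2(k+2)f_c},\quad y=\frac{kc\,f_y}{6(2-k)(1-u)f_c},\quad b=\frac{4c\,f_b}{(4-k^2)f_c},\quad L=\frac{4kc}{3(1-u)f_c}, \tag{9}
$$

where

$$
\begin{aligned}
f_z&=k+1-6(k+5)u+54u^2, & f_c&=k+1+6(k+3)u-54u^2,\\
f_y&=k+1+(9k+33)u-18(k+10)u^2+162u^3, & f_b&=1+18u-54u^2 .
\end{aligned}
$$

The constraint $c=1+yz$ with $yz<1$ fixes

$$
c=\frac2{1+\sqrt{1-D}},\qquad D=\frac{4v}{c^2}=\frac{k^2f_yf_z}{3(4-k^2)(1-u)f_c^2}<1. \tag{10}
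$$

For $Q>0$, the quadruple horizons form the curve

$$
\boxed{\;\frac j{Q^2}=\frac{\sqrt z\,L}{2u^{2/3}(1-u)^{1/3}(2-c)^2},\qquad \beta_*Q^k=b\Big(\frac u{1-u}\Big)^{k/3}\;} \tag{11}
$$

with

$$u_1<u\le u_0=\frac{k+5-\sqrt{k^2+4k+19}}{18}.$$

Here $u_1=0$ for $k\le\sqrt3$, and $D(u_1)=1$ otherwise. The appendix shows that there are no other outer quadruple horizons, and that $j/Q^2$ decreases strictly from $\infty$ to $0$ on this interval. Thus Eq. (11) defines a single finite value $\beta_*(j,Q,\omega)$.

For $Q=0$ we have $u=0$ and $D=k^2/[3(4-k^2)]$. A quadruple horizon exists exactly when $k<\sqrt3$, and then

$$
\beta_*=\frac{4c}{(k+1)(4-k^2)}\left[\frac{k(4-k^2)}{2(k+1)(3-k^2)\,j}\sqrt{\frac{k}{2(k+2)c}}\,\right]^{k/2}. \tag{12}
$$

For $Q=0$ and $k\ge\sqrt3$ we put $\beta_*=\infty$. This local calculation turns out to decide the global question.

**Result 1.** *Let $-1<\omega<-1/3$, and let $j,Q\ge0$ be arbitrary and not both zero.*

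1. *If $0<\beta<\beta_*$, there is an outer critical point with $T_c>0$ and $P_c>0$, located on an event horizon. For all $P$ slightly below $P_c$, the $T$–$S$ isobar oscillates and the equal-area rule gives a first-order small–large transition.*
2. *If $\beta\ge\beta_*$, then $T_r>0$ at every outer state with $T>0$. These states have finite heat capacity, and at most one of them has a given $(T,P)$.*
3. *As $\beta$ increases to a finite $\beta_*$, every outer critical point with $T_c>0$ tends to the quadruple horizon (9). In particular, $T_c\to0$.*

The proof replaces $\Gamma$ by a simpler bound. Put

$$
\lambda=\frac{10+2z}{3(1+z)},\qquad F=Y-\lambda X,
$$

and let $\mathcal R$ be the set of states with $p\ge0$, $u\le1/6$, $X\ge0$ and $F\le0$. Three properties are proved in the appendix.

- **(a)** Every outer state with $T\ge0$ and $T_r\le0$ belongs to $\mathcal R$.
- **(b)** On $\mathcal R$ we have $S_r>0$. Moreover $\partial X/\partial p>0$ and $\partial F/\partial p>0$ at fixed $r,j,Q,\beta$.
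- **(c)** On $\mathcal R$, the quantities $y,z,b,L$ are bounded in terms of $k$ alone. The union of the sets $\mathcal R$ over a compact range of $\beta>0$ is compact.

Call an outer state *unstable* if $p>0$, $T>0$ and $T_r<0$. Let $\mathcal N$ be the open set of $\beta>0$ for which an unstable state exists. We show that $\mathcal N=(0,\beta_*)$.

*Step 1: zero pressure.* Suppose that an outer state with $p=0$ has $T>0$. At $p=0$ and large $r$ we have $X\le1$, so $T\le1/(4\pi r)$. The isobar continues while $T>0$, so it must contain a point with $T>0$ and $T_r<0$. This persists at small $p>0$, and hence $\beta\in\mathcal N$.

For $p=\beta=0$, $X\to1$ as $r\to\infty$. By continuity, $\mathcal N$ therefore contains all sufficiently small $\beta$.

*Step 2: zero temperature.* Take a state of $\mathcal R$ with $T=0$ that is not a quadruple horizon. It has $Y\le0$, and so $T_r\le0$.

If $T_r<0$, or if $T_r=0$ and $T_{rr}>0$, then $T>0$ and $T_r<0$ at slightly smaller $r$. If $T_r=0$ and $T_{rr}<0$, a small increase of $p$ makes $T$ positive at $r$, by (b), while $T$ remains negative at a nearby larger radius. In all cases there are unstable states at slightly higher pressure.

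*Step 3: lowering the pressure.* Take a state of $\mathcal R$ with $T>0$, and lower $p$ at fixed $r$. By (b) and (c), the path remains in $\mathcal R$ until one of two things happens. Either $p=0$ with $T>0$, or $T=0$ with $Y=F<0$. Steps 1 and 2 then give $\beta\in\mathcal N$. We have shown that

$$
\beta\in\mathcal N\quad\text{whenever }\mathcal R\text{ contains a state other than a quadruple horizon.} \tag{13}
$$

*Step 4: the set $\mathcal N$.* If $\beta>0$ is a limit point of $\mathcal N$, then $\mathcal R$ is nonempty at $\beta$, by (a) and (c). By Eq. (13), either $\beta\in\mathcal N$ or $\beta=\beta_*$. Thus $\mathcal N$ is open and closed in $(0,\infty)\setminus\{\beta_*\}$, and it contains $(0,\beta_*)$.

It remains to show that $\mathcal N$ is bounded when $\beta_*<\infty$. Since $\beta=b/r^k$ and $b$ is bounded, a lower bound on $r$ suffices. For $Q>0$, the condition $u\le1/6$ gives $r^3\ge5Q^3$.

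For $Q=0$ and $k<\sqrt3$, consider the end of the path in Step 3. There either $v=0$, or $X=0$ and $Y\le0$. In the second case, identity (A3) of the appendix with $\ell=k+2$ gives $(k+2)z+3(2-k)y\le kc$. The arithmetic–geometric mean inequality then yields

$$\frac{4v}{(1+v)^2}\le\frac{k^2}{3(4-k^2)}<1 .$$

So $v$ stays away from $1$, and Eq. (5) bounds $r$ from below.

A bounded $\mathcal N$ cannot contain $(\beta_*,\infty)$, so it is disjoint from that interval. Being open, it also excludes $\beta_*$. Therefore $\mathcal N=(0,\beta_*)$.

*Step 5: conclusion.* For $\beta\ge\beta_*$, Eq. (13) shows that $\mathcal R$ contains at most the quadruple horizon. By (a), $T_r>0$ at every outer state with $T>0$. From any such state the isobar continues to infinity with increasing $T$, which proves statement 2. Statement 3 follows from (a), (c) and the fact that $\mathcal R$ is a single point at $\beta_*$.

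For $\beta<\beta_*$, let $p_c$ be the supremum of the pressures of unstable states. By compactness, these states accumulate at a state $(r_c,p_c)\in\mathcal R$, which is not a quadruple horizon. If it had $T=0$, Step 2 would produce unstable states above $p_c$. Hence $T_c>0$.

No state at $p_c$ is unstable, since instability is an open condition. Thus $T_r\ge0$ near $r_c$ and $T_r(r_c)=0$, which forces $T_{rr}(r_c)=0$. Also, $T$ is nondecreasing for all $r\ge r_c$, so $r_c$ is an event horizon.

Finally, we use the curve selection lemma [14]: a point in the closure of $\{f<0\}$, with $f$ real analytic, is the endpoint of an arc in that set. With $f=T_r$, it gives unstable states near $r_c$ for every $p$ slightly below $p_c$. In a fixed small interval around $r_c$, the function $\int T\,dS$ is then nonconvex, and it tends to a strictly convex function as $p\to p_c$. Its convex hull has a double tangent inside the interval, which is the equal-area construction. This proves Result 1. ∎

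Table 1 lists some values of the threshold.

| $\omega$ | Parameters | $\beta_*$ |
|---|---|---|
| $-2/3$ | $Q=0$ | $(\sqrt2-1)^{3/2}/\sqrt j\approx0.267/\sqrt j$ |
| $-2/3$ | $j=0$ | $\big(2-\tfrac{\sqrt6}2\big)\big(\tfrac{8-3\sqrt6}{10}\big)^{1/3}/Q\approx0.312/Q$ |
| $-2/3$ | $j=0.8,\ Q=1$ | $\approx0.23$, at $u\approx0.027$ |
| $\le-(1+\sqrt3)/3$ | $Q=0$ | $\infty$ |

*Table 1: Thresholds obtained from Eqs. (11) and (12).*

The first row can be checked directly. Setting $\Delta_r=p(r-r_0)^4$ gives $y=z=3-2\sqrt2$ and $b=L=4y$, so that $\beta_*^2j=y^{3/2}=(\sqrt2-1)^3$. The second row satisfies the static critical equation, Eq. (9) of Ref. [13]. The third row uses the parameters tabulated in that paper, where only $\beta\le0.1$ was sampled, well below the threshold.

The last row is an effect of rotation. For $\omega\le-(1+\sqrt3)/3$, merging four horizons would require $\Xi\le0$. The uncharged rotating black hole therefore keeps its transition however strong the quintessence is.

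For $\omega\le-2/3$, Result 1 covers all states. This range cannot be enlarged, because for $\omega>-2/3$ the core supports a transition of its own.

**Result 2.** *Let $-2/3<\omega<-1/3$, that is $0<k<1$, and let $Q>0$ and $j\ge0$. On the nonempty interval*

$$\beta_*\le\beta\le\frac{Q^{-k}}{1-k},$$

*every state with $T>0$ has $T_r>0$, so there is no transition. For all sufficiently large $\beta$, there is a core critical point on an event horizon, with $T_{rrr}>0$. As $\beta\to\infty$, it satisfies*

$$
\beta r_c^k\to\frac{10}{(1-k)(2-k)(5-k)},\qquad 4\pi r_cT_c\to\frac{5k}{2(1-k)},\qquad \frac{8\pi P_cr_c^5}{3Q^3}\to\frac k{6(5-k)}. \tag{14}
$$

To prove the first part, note that a core state has $r<Q$, $\nu>k+3$ and $-(\nu-2)<\sigma<0$. For $X\ge0$, Eqs. (A3) and (A4) give

$$
Y-\Gamma X\ge Y-3X>(\nu-2)\,[1-(1-k)b].
$$

This is positive when $\beta Q^k\le1/(1-k)$. Outer states are covered by Result 1. The interval is nonempty because Eqs. (9)–(11), with $f_b\le f_c$ and $v\le D\le k^2/9$, imply

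$$\beta_*Q^k<\frac{1+k^2/9}{1-k^2/4}<\frac1{1-k}.$$

For the second part, put $\epsilon=\beta^{-1/k}$, $r=\epsilon x$ and $p=qQ^3/\epsilon^5$. The last equation of (5) becomes

$$
\frac{v\,(L/y)^2}{(1-v)^4}=\frac{4j^2\epsilon^5}{qQ^3(Q^3+\epsilon^3x^3)^2},
$$

and $L/y\to1$ as $\epsilon\to0$. By the implicit function theorem, $v=O(\epsilon^5)$ and $z=O(\epsilon^8)$, analytically in $(x,q,\epsilon)$. In particular $M>0$ and $S_r>0$. On compact sets of $x,q>0$, together with all derivatives,

$$
4\pi\epsilon T\to t(x,q)=-\frac2x+(2-k)x^{k-1}+3qx^4 .
$$

The equations $t_x=t_{xx}=0$ have the unique solution displayed in Eq. (14). At that solution $x^4t_{xxx}=10k>0$ and $t_{xq}=12x^3>0$. The Jacobian is therefore nonzero. The critical point persists for small $\epsilon$, with the usual van der Waals loop at slightly lower pressure.

At the critical value of $q$, the minimum of $x^2t_x$ is zero, so $t>0$ for $x\ge x_c$. This gives $T>0$ on any bounded range of $x\ge x_c$ once $\epsilon$ is small. For large $x$, the variables $z$ and $v$ remain below $1$ by Eq. (6), and $X\ge\frac32qx^2-2x^k-8>0$ uniformly in $\epsilon<Q$. Hence $r_c$ is an event horizon. This proves Result 2. ∎

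For $Q\ne0$, the mass does not obey $dm=T\,dS$ with the area entropy [15], and the order assigned to a transition can depend on the free energy chosen [10]. Our first-order statements refer to the equal-area rule in the $T$–$S$ plane. The existence of the critical points depends only on Eq. (3). The absence of a transition is also independent of the free energy, since only one state is then available at a given temperature and pressure.

In summary, we have replaced the slow-rotation analysis of this black hole by an exact existence criterion, valid for every spin and charge. Quintessence destroys the ordinary small–large transition precisely when $\beta$ reaches the quadruple-horizon value in Eqs. (11) and (12). For $\omega\le-2/3$ the transition never returns, whereas for $\omega>-2/3$ it returns inside the magnetic core. Two questions remain open. We have not proved that the critical point below $\beta_*$ is unique, and we have only bounded the value of $\beta$ at which the core transition first appears.

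## Appendix

*Identities.* Expanding $(e-4)(e-k-2)$, $(e-2)(e-4)$ and $(e-\nu)(e-\ell)$ inside $\langle\cdot\rangle$, for any number $\ell$, gives

$$
Y=(\sigma+4)X+4(k+2)z+2kc-(4-\nu)(k+3-2\nu)L, \tag{A1}
$$

$$
Y=(6-\nu)X+8z+k(2-k)b-(4-\nu)(3-2\nu)L, \tag{A2}
$$

$$
Y-\ell X=\ell\nu z-(\ell-2)(2-\nu)c+(4-\ell)(4-\nu)y+(\ell-k-2)\sigma b+\kappa L. \tag{A3}
$$

We also have $K+B=(\rho+2)L+(2-\sigma)b$. The condition $L>0$ implies $2zb/(1+z)\le2(z+v)<K$. Hence, at every state,

$$
\Gamma\le3+\max(\sigma-2,0)<4. \tag{A4}
$$

*Proof of (a).* Assume $X\ge0$ and $Y\le\Gamma X$ at an outer state, so that $\sigma\ge-1$. By (A4), $\sigma+4\ge\Gamma$. Then (A1) gives

$$
(4-\nu)(k+3-2\nu)L\ge4(k+2)z+2kc, \tag{A5}
$$

and so $\nu<5/2$. Next, $6-\nu>\Gamma$: either $\sigma\le2$ and $\Gamma\le3$, or $\nu<k<2$ and $\Gamma<4$. Thus (A2) gives $\nu<3/2$, that is, $u<1/6$. Equation (A3) with $\ell=4$ gives $z\le c/2<1$.

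It remains to show that $\Gamma\le\lambda$. Since $B=X+(1+z)[1-y+(\nu-1)(1+y)]\ge(1+z)(1-y)$,

$$
\Gamma\le2+\frac{1-z}{1+z}+\frac{2(v-z)}K,\qquad\text{while}\qquad\lambda=2+\frac43\,\frac{1-z}{1+z}. \tag{A6}
$$

This settles the case $y\le1$.

Suppose $y>1$. If $k\le6/5$, then $\Gamma\le16/5$, and (A3) with $\ell=16/5$ gives $y\le c/2<1$, a contradiction. So $k>6/5$. As $(4-\nu)(k+3-2\nu)\le3(k+1)$, Eq. (A5) gives $L\ge\frac4{11}c+\frac{16}9z$.

Now $\rho c\ge11v$, because $14v^2-7v+1>0$, and also $\rho\ge1+4v$. Therefore $K\ge6v(1+z)$. Using $v-z\le v(1-z)$ in (A6), we obtain $\Gamma\le\lambda$.

*Bounds on $\mathcal R$.* On $\mathcal R$ we have $\lambda\le10/3$, $\sigma>1/2$ and $Y\le\lambda X$. Equation (A3) with $\ell=4$ gives

$$
(4-\lambda)X+4\nu z+(2-k)\sigma b\le2(2-\nu)c .
$$

Consequently $z<1$, $\lambda>2$ and $b\le8/(2-k)$. With $E=(2-\nu)c-2\nu z\ge0$, it also follows that

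$$
X\le\frac{3(1+z)E}{1+5z}\le3c,\qquad 4z^2\le c^2\le1+3v. \tag{A7}
$$

Equation (A2) gives $\nu<3/2$. We combine it with $(3-2\nu)(2\nu-1)\le1$ and $6-\nu-\lambda\ge\frac53(3-2\nu)$ to obtain

$$
(4-\nu)L\ge8(2\nu-1)z+\tfrac53X. \tag{A8}
$$

*Proof of (b).* Put $W=(1-v)K$, so that $W\ge L(1+3v)+2z(1-v)$. By (A8),

$$W\ge z\big(\tfrac{14}3+6v\big)+\tfrac59(1+3v)X .$$

Together with $X\le3c$ and $W>0$, this gives $W>(z+v)X$. Hence $S_r>0$ by Eq. (6).

Let a prime denote $d/dy$ at fixed $r,j,Q,\beta$. Equation (5) gives $z'=-\xi$, where

$$
\xi=\frac{2z(1+z)(1-v)+4z^2L}{W}\ge0 .
$$

Since $4v\le1+3v$, we have $\xi y\le1+z$. Thus $v'=z-\xi y$ lies in $[-1,z]$, and

$$X'=\nu\xi+(2-\nu)v'+4-\nu\ge2 .$$

Furthermore, by (A7),

$$L'=\frac{L\,[1+3v-4z^2+z(1-v)]}{W}\ge0 .$$

We now differentiate (A3), using $d\lambda/dz=-8/[3(1+z)^2]$. This gives $F'\ge A-\xi(\nu\lambda+g)$, with

$$
A=(4-\nu)(4-\lambda)-(2-\nu)(\lambda-2)z,\qquad g=\frac{8X}{3(1+z)^2}.
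$$

The identity $3(4-\lambda)-(\lambda-2)z=2+2z\lambda$ and the bound $4-\lambda\ge2/3$ imply

$$
A\ge\tfrac23(4-\nu)+2(2-\nu)z\lambda>0. \tag{A9}
$$

If $z=0$, then $\xi=0$ and $F'>0$. For $z>0$, write

$$
WF'\ge L\big[(1+3v)A-4z^2(\nu\lambda+g)\big]+2z(1-v)\big[A-(1+z)(\nu\lambda+g)\big]. \tag{A10}
$$

Consider the first bracket. From $E\ge0$ we get $4z^2\nu\lambda\le2(2-\nu)z\lambda(1+3v)$. From (A7) and $2\nu zE\le(2-\nu)^2c^2/4$ we get

$$
4z^2g\le\frac{4z}{(1+z)(1+5z)}\,\frac{(2-\nu)^2}{\nu}\,(1+3v)\le\frac25\cdot\frac{4-\nu}3\,(1+3v).
$$

By (A9), the first bracket is therefore at least $\frac8{15}(4-\nu)$. By (A8), the first term of (A10) is at least $\frac{64}{15}(2\nu-1)z+\frac89X$.

For the second bracket, use (A9), $(1+z)\lambda=(10+2z)/3$ and $2(2-\nu)\lambda\ge2\nu/3$. These show that it is at least $\frac83-4\nu-\frac{8X}{3(1+z)}$. Adding the two terms and using $\nu\ge1$, we find

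$$
WF'\ge\frac85z+\frac89(1-v)X\,\frac{1-5z}{1+z}.
$$

This is positive for $z\le1/5$. For $z>1/5$, we use (A7) together with

$$(1-v)E\le(1-v)(1+v-2z)\le(1-z)^2\le\tfrac{16}{25},\qquad\frac{5z-1}{5z+1}\le\frac78z .$$

The last inequality holds because $35z^2-33z+8>0$. It follows that $WF'\ge\big(\frac85-\frac{112}{75}\big)z>0$.

*Proof of (c).* We have already bounded $z$, $b$ and $X$. Equation (4) then bounds $y$ and $L$ from above, and (A1) gives $L\ge2k/[3(k+1)]$. If $\beta$ lies in a compact range, the bound on $b$ bounds $r$ from above. If $Q>0$, then $r^3\ge5Q^3$.

If $Q=0$ and $r\to0$ along a sequence, then $b\to0$, and Eq. (5) forces $v\to1$. In the limit, (A3) with $\ell=\lambda$ gives

$$\lambda z+\frac{3(4-\lambda)}z\le2(\lambda-2)\le\frac83 .$$

This is impossible, since the left side is at least $2\sqrt{3\lambda(4-\lambda)}\ge2\sqrt{20/3}$. Thus $r$ is bounded below in both cases. Because $z=v/y$ with $y$ bounded, Eq. (5) now keeps $v$ away from $1$. All conditions defining $\mathcal R$ are closed, so compactness follows.

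*Uniqueness of the quadruple horizon.* By (a), an outer quadruple horizon has $u<1/6$. The condition $z\ge0$ then means $u\le u_0$, where $u_0<1/12$ is the smaller root of $f_z$. On $[0,u_0]$, both $f_z$ and $f_z/(1-u)$ decrease strictly, $f_c$ increases, and $f_b>0$. In addition,

$$
f_y-f_c=u\,[3k+15-(18k+126)u+162u^2]\ge0,
$$

$$
2\frac{df_c}{du}-\frac{df_y}{du}=3k+3+(36k+144)u-486u^2>0 .
$$

Hence $y>0$, and $f_y/f_c^2$ decreases. It follows that $D$ decreases strictly from $k^2/[3(4-k^2)]$ to $0$, and that $c$ decreases wherever $D<1$. Up to a positive constant,

$$
\frac j{Q^2}\propto\Big(\frac{f_z}{f_c}\Big)^{1/2}\cdot\frac1{u^{2/3}(1-u)^{4/3}f_c}\cdot\frac{c^{3/2}}{(2-c)^2}.
$$

Each factor decreases on $(u_1,u_0]$. The product vanishes at $u_0$ and diverges at $u_1$, as claimed.

## References

[1] Hayward, S. A. (2006). Formation and evaporation of nonsingular black holes. Physical Review Letters, 96, 031103.

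[2] Kiselev, V. V. (2003). Quintessence and black holes. Classical and Quantum Gravity, 20, 1187.

[3] Benavides-Gallego, C. A., Abdujabbarov, A., & Bambi, C. (2020). Rotating and nonlinear magnetic-charged black hole surrounded by quintessence. Physical Review D, 101, 044038.

[4] Kubizňák, D., & Mann, R. B. (2012). P–V criticality of charged AdS black holes. Journal of High Energy Physics, 07, 033.

[5] Caldarelli, M. M., Cognola, G., & Klemm, D. (2000). Thermodynamics of Kerr–Newman–AdS black holes and conformal field theories. Classical and Quantum Gravity, 17, 399.

[6] Wei, S.-W., Cheng, P., & Liu, Y.-X. (2015). Analytical and exact critical phenomena of d-dimensional singly spinning Kerr-AdS black holes. arXiv:1510.00085.

[7] Li, G.-Q. (2014). Effects of dark energy on P–V criticality of charged AdS black holes. Physics Letters B, 735, 256.

[8] Xu, W., et al. (2018). Exact phase structure of AdS black holes surrounded by quintessence dark energy. EPL, 121, 40001.

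[9] Belhaj, A., Benali, M., El Moumni, H., Essebani, M. A., Sedra, M. B., & Sekhmani, Y. (2022). Thermodynamic and optical behaviors of quintessential Hayward-AdS black holes. arXiv:2202.06290.

[10] Li, Q.-Q., Zhang, Y., & Iminniyaz, H. (2026). Thermodynamics and phase structure of rotating Hayward-AdS black holes. arXiv:2610.37194.

[11] Xu, Z., & Wang, J. (2017). Kerr–Newman–AdS black hole in quintessential dark energy. Physical Review D, 95, 064015.

[12] Sharif, M., & Ama-Tul-Mughani, Q. (2020). Phase transition and thermal fluctuations of quintessential Kerr–Newman–AdS black hole. arXiv:2009.04218.

[13] Laassiri, H., Daassou, A., & Benbrik, R. (2024). Phase diagrams of a nonlinear magnetic charged rotating AdS black hole with a quintessence field. arXiv:2410.13308.

[14] Łojasiewicz, S. (1965). Ensembles semi-analytiques. IHÉS lecture notes.

[15] Ma, M.-S., & Zhao, R. (2014). Corrected form of the first law of thermodynamics for regular black holes. Classical and Quantum Gravity, 31, 245014.
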